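\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[centering,heightrounded]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\setlist[enumerate]{topsep=2pt,itemsep=3pt,leftmargin=3em,label=\rm{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Uniqueness in $L^2$ for the logarithmic Schr\"odinger equation]{Unconditional uniqueness in $L^2$ for the logarithmic Schr\"odinger equation}
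\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak $L^2$ solutions of the logarithmic Schr\"odinger equation are unique on $\R^d$ and on $\T^d$, in every dimension. This settles a problem left open since the work of Cazenave and Haraux in 1980, and extends Hayashi's theorem for $H^s$ with $s>0$. The proof rests on a commutator estimate between the nonlinearity and averaging operators, and uses no dispersion. It yields unconditional global well-posedness in $L^2$ for every generator of a symmetric contraction semigroup, and so on arbitrary domains and manifolds. On $\R^d$ we also obtain uniqueness for solutions of infinite charge, and below $H^1$ for the equation with an additional power nonlinearity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns the Cauchy problem
\begin{align}\label{NLS}
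\left\{
\begin{aligned}
&i\pt_tu+\Delta u+\lambda u\log(|u|^2)=0,\\
&u_{\mid t=0}=u_0,
\end{aligned}
\right.
\quad (t,x)\in\R\times X,\ \lambda\in\R\setminus\{0\},
\end{align}
where $X=\R^d$ or $X=\T^d$, and $d\ge1$. The equation goes back to \cite{BM76}, and its dynamics are surveyed in \cite{C22}. We write
\[
g(z)=\lambda z\log(|z|^2),\qquad g(0)=0.
\]
The quotient $g(z)/z$ is unbounded both at the origin and at infinity. For $u\in L^2$ the function $g(u)$ therefore need not be square integrable, even locally, and the equation has to be read in the sense of distributions.

\begin{definition}\label{def:weak}
Let $I\subset\R$ be an interval. A \emph{weak solution} on $I$ is a function $u\in L^1_\loc(I,L^2(X))$ such that $g(u)\in L^1_\loc(I\times X)$ and $i\pt_tu+\Delta u+g(u)=0$ as distributions in the interior of $I\times X$. If moreover $u\in L^\infty(I,H^s(X))$, where $s\ge0$, we call $u$ a \emph{weak $H^s$ solution}.
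\end{definition}

For $u\in L^\infty(I,L^2)$ the condition on $g(u)$ is automatic. Weak $L^2$ solutions are weakly continuous in time \cite[Lemma 2.2]{H25}, which gives a meaning to the initial condition.

The Cauchy theory began with Cazenave and Haraux \cite{CH80}, who discovered the inequality
\begin{align}\label{CH0}
\bigl|\Im\bigl[(g(z)-g(w))\overline{(z-w)}\bigr]\bigr|\le2|\lambda||z-w|^2,\quad z,w\in\C.
\end{align}
An energy estimate based on \eqref{CH0} shows that weak $H^1$ solutions are unique, and that their $L^2$ distance grows at most by the factor $e^{2|\lambda t|}$. Global solutions for $L^2$ data were obtained in \cite{CH80} from the theory of maximal monotone operators. Carles, Hayashi and Ozawa \cite{CHO24} obtained them by extending the $H^1$ flow of \cite{HO24} by continuity, and showed that they solve the equation in the sense of distributions. Neither construction excludes other distributional solutions with the same data. The strongest previous result in this direction that we know is due to Hayashi.

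\begin{theorem}[{\cite[Theorems 1.3 and 1.5]{H25}}]\label{thm:H}
Weak $H^s$ solutions of \eqref{NLS} on $[0,T]$ are determined by their initial data if $0<s<1$. The same holds for $s=0$ if $X=\T^1$.
\end{theorem}

On $\R^d$, Hayashi localizes to a ball of radius $R$ and uses local smoothing to bound the error by $R^{-s}\log R$, so that $s>0$ is essential. The case $s=0$ is recorded as open in \cite[Remark 9.3.7]{C03} and \cite[Remark 2.7]{H25}. On $\T^d$ with $d\ge2$, it is reduced in \cite[Remark 3.6]{H25} to a Strichartz estimate conjectured by Bourgain \cite{B93}.

\subsection{Main results}
We settle the case $s=0$ in both geometries, without assuming that the charge $\|u(t)\|_2^2$ is bounded in time.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $X=\R^d$ or $\T^d$. After modification on a null set of times, every weak solution $u$ on $I$ belongs to $C(I,L^2(X))$, and $\|u(t)\|_2$ is constant. Any two weak solutions satisfy
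\begin{align}\label{Lip}
\|u(t)-v(t)\|_2\le e^{|\lambda||t-t_0|}\|u(t_0)-v(t_0)\|_2,\quad t,t_0\in I.
\end{align}
In particular, weak $L^2$ solutions of \eqref{NLS} are unique.
\end{theorem}

This is unconditional uniqueness in the sense of Kato \cite{K95}, on the whole range $s\ge0$ in which $H^s$ is a space of functions. The rate $|\lambda|$ in \eqref{Lip} is half of the classical one, and it is optimal (Remark \ref{rem:opt}).

\begin{corollary}\label{cor}
Let $0\le s\le1$ and $u_0\in H^s(X)$. Then \eqref{NLS} has exactly one weak solution on $\R$, and it belongs to $C(\R,H^s(X))$. Every construction that produces a distributional solution of bounded charge produces this one.
\end{corollary}

The main step is the following estimate. If $P$ is a linear contraction on both $L^1$ and $L^\infty$, then
\begin{align}\label{comm}
\|Pg(f)-g(Pf)\|_2^2\le36\lambda^2\bigl(\|f\|_2^2-\|Pf\|_2^2\bigr),\quad f\in L^2,
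\end{align}
although the two terms on the left need not lie in $L^2$ separately. Hence a mollified weak solution solves the \emph{same nonlinear equation} up to a remainder that tends to zero in $L^1_tL^2_x$. It is regular enough for the argument of \cite{CH80} to apply.

The boundedness of $f\mapsto Pg(f)-g(Pf)$ on $L^2$ is an instance of the commutator theorem of Rochberg and Weiss \cite{RW83}, which is proved by complex interpolation. We prove the form \eqref{comm}, whose right-hand side vanishes as $P\to1$, by an elementary argument. The strategy of mollifying a weak solution and showing that a commutator disappears is that of DiPerna and Lions \cite{DL89} and of Constantin, E and Titi \cite{CET94}.

Our second result shows that the geometry is irrelevant. Let $(X,\nu)$ be a $\sigma$-finite measure space with $L^2(X)$ separable. Let $A$ be a nonnegative self-adjoint operator on $L^2(X)$ such that
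\begin{align}\label{A}
\|e^{-tA}f\|_\infty\le\|f\|_\infty,\quad t>0,\ f\in L^2\cap L^\infty.
\end{align}
Examples are the Dirichlet and Neumann Laplacians on any open subset of $\R^d$ or of a Riemannian manifold, graph Laplacians, the operators $(i\nabla+B)^2+V$ with real $B\in L^2_\loc$ and $0\le V\in L^1_\loc$, and the powers of order $\sigma\in(0,1)$ of all these; see \cite{D89,O05,S79}. We consider
\begin{align}\label{NLSA}
i\pt_tu-Au+g(u)=0,\qquad u_{\mid t=0}=u_0.
\end{align}
Since $L^2$ functions have no boundary values, any boundary condition must be carried by the test functions. We set
\[
\mathscr D=\{\phi\in D(A):\phi,A\phi\in L^1\cap L^\infty\},
\]
and call $u\in L^2_\loc(I,L^2(X))$ a \emph{weak solution of \eqref{NLSA}} if
\[
i\frac{d}{dt}(u,\phi)-(u,A\phi)+(g(u),\phi)=0\quad\text{for all }\phi\in\mathscr D,
\]
as distributions in the interior of $I$.

\begin{theorem}\label{thm:A}
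Assume \eqref{A}.
\begin{enumerate}
\item The conclusions of Theorem \ref{thm:main} hold for weak solutions of \eqref{NLSA}.
\item For every $u_0\in L^2(X)$, \eqref{NLSA} has a unique weak solution $u\in C(\R,L^2(X))$.
\item If $0<s\le1$ and $u_0\in D(A^{s/2})$, then $u\in C(\R,D(A^{s/2}))$ and
\[
\|A^{s/2}u(t)\|_2\le e^{|\lambda t|}\|A^{s/2}u_0\|_2.
\]
\end{enumerate}
\end{theorem}

For $0<s<1$, propagation of $H^s$ regularity was proved in \cite{CHO24} on $\R^d$, $\R^d_+$ and $\T^d$, by applying \eqref{CH0} to difference quotients. Our proof of (iii) is a version of that argument which needs no translations.

Finally, on $\R^d$ dispersion allows us to go beyond finite charge, and to treat
\begin{align}\label{NLSp}
i\pt_tu+\Delta u+g(u)+\mu|u|^\alpha u=0,\quad (t,x)\in(0,T)\times\R^d,\ \mu\in\R,\ \alpha>0.
\end{align}

\begin{theorem}\label{thm:beyond}
Two distributional solutions of \eqref{NLSp} in $L^\infty((0,T),E)$ with the same initial value in $\mathcal S'(\R^d)$ coincide, in each of the following cases:
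\begin{enumerate}
\item $\mu=0$ and $E=\{f:\langle x\rangle^{-b}f\in L^2(\R^d)\}$ with $0\le b<\frac12$;
\item $\mu=0$ and $E=L^p(\R^d)$ with $\max\{1,\frac{2d}{d+2}\}<p<\frac{2d}{d-1}$ \textup{(}so $1<p<\infty$ if $d=1$\textup{)};
\item $E=H^s(\R^d)$ with $s\ge0$ and $(d-2s)\alpha<\min\{4,\,2s+2,\,2s+d\}$.
\end{enumerate}
\end{theorem}

For $s=1$, case (iii) is \cite[Theorem 1.6]{H25}; see \cite{B26} for the corresponding existence theory. Apart from an endpoint when $d=1$, the condition in (iii) is the one found by Kato \cite{K95} for the pure power equation. Theorem \ref{thm:beyond} asserts uniqueness only, and we do not know whether its ranges are optimal. Its proof is a variant of Yudovich's argument \cite{Y63}, which was applied to the logarithmic equation in \cite{H25}. We replace the spatial cut-off used there by weights in space and time.

\subsection{Organization of the paper}
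Section \ref{sec:alg} contains two algebraic inequalities. From them we derive \eqref{comm} and a stability estimate in Section \ref{sec:comm}, and Theorem \ref{thm:main} in Section \ref{sec:proof}. Theorem \ref{thm:A} and Corollary \ref{cor} are proved in Section \ref{sec:A}. Section \ref{sec:weight} establishes weighted linear estimates, which give Theorem \ref{thm:beyond} in Section \ref{sec:beyond}.

\subsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(X)$, and $(f,h)=\int f\bar h$ whenever the product is integrable. We put
\[
Y=L^1\cap L^\infty,\qquad Z=L^1+L^4,\qquad \langle x\rangle=(1+|x|^2)^{1/2},\qquad U(t)=e^{it\Delta}.
\]
Note that $L^2\subset Z$. Functions of $t$ with values in these Lebesgue spaces are identified with measurable functions of $(t,x)$. The symbol $\lesssim$ denotes inequality up to a constant factor.

\section{Uniqueness in $L^2$}

\subsection{Algebraic inequalities}\label{sec:alg}
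We first improve the constant in \eqref{CH0}.

\begin{lemma}\label{lem:CH}
For $z,w\in\C\setminus\{0\}$,
\begin{align}\label{CH1}
\bigl|\log(|z|^2)-\log(|w|^2)\bigr|\,|\Im(z\bar w)|\le|z-w|^2.
\end{align}
Consequently, for all $z,w\in\C$,
\begin{align}\label{CH}
\bigl|\Im\bigl[(g(z)-g(w))\overline{(z-w)}\bigr]\bigr|\le|\lambda||z-w|^2.
\end{align}
\end{lemma}

\begin{proof}
Write $z/w=e^{a+i\theta}$ with $a,\theta\in\R$. The left-hand side of \eqref{CH1} equals
\[
2|zw||a\sin\theta|\le|zw|(a^2+\sin^2\theta)\le|zw|\bigl((2\cosh a-2)+(2-2\cos\theta)\bigr)=|z-w|^2.
\]
If $zw\ne0$, the left-hand side of \eqref{CH} is $|\lambda|$ times that of \eqref{CH1}. If $zw=0$, it vanishes.
\end{proof}

The next lemma says that $g$ commutes with averages up to the standard deviation.

\begin{lemma}\label{lem:J}
Let $p_j,z_j\in\C$, $1\le j\le n$, with $\sum|p_j|\le1$. Then
\[
\Bigl|\sum p_jg(z_j)-g\Bigl(\sum p_jz_j\Bigr)\Bigr|^2\le36\lambda^2\Bigl(\sum|p_j||z_j|^2-\Bigl|\sum p_jz_j\Bigr|^2\Bigr).
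\]
\end{lemma}

\begin{proof}
Since $g(e^{i\theta}z)=e^{i\theta}g(z)$, we can move the phase of $p_j$ into $z_j$ and assume $p_j\ge0$. Adding the point $z_0=0$ with weight $1-\sum p_j$, we can assume $\sum p_j=1$. Put
\[
r_j=|z_j|,\quad m=\sum p_jz_j,\quad M=\Bigl(\sum p_jr_j^2\Bigr)^{1/2},\quad\sigma=(M^2-|m|^2)^{1/2}.
\]
The case $M=0$ is trivial. Otherwise,
\begin{align}\label{split}
\frac1{2\lambda}\Bigl(\sum p_jg(z_j)-g(m)\Bigr)=\sum p_jz_j\log\frac{r_j}M+m\log\frac M{|m|},
\end{align}
where a term is zero if its prefactor is zero. The inequality $\log y\le y-1$ bounds the modulus of the last term by $M-|m|\le\sigma$. It also gives
\[
r|\log(r/M)|\le|r-M|\max\{1,r/M\},\quad r\ge0.
\]
Now $\sum p_j\max\{1,r_j/M\}^2\le2$, and
\[
\sum p_j(r_j-M)^2=2M\Bigl(M-\sum p_jr_j\Bigr)\le2M(M-|m|)\le2\sigma^2.
\]
By the Cauchy--Schwarz inequality, the sum on the right of \eqref{split} has modulus at most $2\sigma$. Hence \eqref{split} has modulus at most $3\sigma$.
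\end{proof}

\subsection{Commutators and approximate solutions}\label{sec:comm}
In this subsection $(X,\nu)$ is any $\sigma$-finite measure space with separable $L^2$. The functions $g(z)\one_{\{|z|\le1\}}$ and $g(z)\one_{\{|z|>1\}}$ are continuous, and are bounded by $C|z|^{1/2}$ and $C|z|^2$ respectively. By dominated convergence along subsequences,
\begin{align}\label{gZ}
g:L^2\to Z\ \text{is continuous},\qquad\|g(f)\|_Z\lesssim\|f\|_2^{1/2}+\|f\|_2^2.
\end{align}
We call a linear map $P:Y\to Y$ an \emph{averaging operator} if it is a contraction for both the $L^1$ norm and the $L^\infty$ norm. By the Riesz--Thorin theorem it extends consistently to a contraction on each $L^p$, $1\le p<\infty$, and hence on $Z$.

\begin{lemma}[Commutator estimate]\label{lem:comm}
Every averaging operator $P$ satisfies \eqref{comm}.
\end{lemma}

\begin{proof}
Suppose first that $f=\sum z_j\one_{E_j}$, with finitely many disjoint sets $E_j$ of finite measure, and put $p_j=P\one_{E_j}$. If $|c_j|\le1$ for all $j$, then $|\sum c_jp_j|\le1$ almost everywhere. Letting $(c_j)$ run through a countable dense set, we get $\sum|p_j|\le1$ almost everywhere. Since $Pf=\sum p_jz_j$ and $Pg(f)=\sum p_jg(z_j)$, Lemma \ref{lem:J} gives
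\[
|Pg(f)-g(Pf)|^2\le36\lambda^2\Bigl(\sum|p_j||z_j|^2-|Pf|^2\Bigr).
\]
We integrate and use $\|p_j\|_1\le\nu(E_j)$ to obtain \eqref{comm}.

For general $f$, take simple functions $f_k\to f$ in $L^2$. By \eqref{gZ}, $Pg(f_k)-g(Pf_k)$ converges to $Pg(f)-g(Pf)$ in $Z$, hence almost everywhere along a subsequence. Fatou's lemma completes the proof.
\end{proof}

Let $A$ be self-adjoint on $L^2(X)$, and let $I$ be a compact interval. We call $a\in L^1(I,D(A))$ an \emph{approximate solution with remainder} $R\in L^1(I,L^2)$ if, for almost every $x$, the function $g(a(\cdot,x))$ is integrable on $I$ and
\begin{align}\label{approx}
i\pt_ta-Aa+g(a)=R
\end{align}
holds at $x$, as distributions in $t$. The next lemma is the energy estimate of \cite{CH80}. We carry it out pointwise in $x$, so that neither $g(a)\in L^2$ nor a cut-off is needed.

\begin{lemma}[Stability]\label{lem:stab}
Let $a,\tilde a$ be approximate solutions with remainders $R,\tilde R$. After modification on a null set they belong to $C(I,L^2)$, and for $t,t_0\in I$,
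\begin{align}
\bigl|\|a(t)\|_2-\|a(t_0)\|_2\bigr|&\le\|R\|_{L^1(I,L^2)},\label{stab1}\\
\|a(t)-\tilde a(t)\|_2&\le e^{|\lambda||t-t_0|}\bigl(\|a(t_0)-\tilde a(t_0)\|_2+\|R-\tilde R\|_{L^1(I,L^2)}\bigr).\label{stab2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{approx}, we can modify $a$ on a null subset of $I\times X$ so that $a(\cdot,x)$ is absolutely continuous for almost every $x$. As $g(a)\bar a$ is real,
\begin{align}\label{pw1}
\pt_t|a|^2=2\Im\bigl[(Aa+R)\bar a\bigr],
\end{align}
and so $|\pt_t|a||\le|Aa|+|R|$ almost everywhere. Choose $t_1$ with $a(t_1)\in L^2$. Then
\[
\sup_{t\in I}|a(t,x)|\le|a(t_1,x)|+\int_I(|Aa|+|R|)(t,x)\,dt,
\]
and the right-hand side is in $L^2(X)$ by Minkowski's inequality. Dominated convergence gives $a\in C(I,L^2)$, and the same holds for $\tilde a$.

The difference $w=a-\tilde a$ satisfies
\[
\pt_t|w|^2=2\Im\bigl[(Aw+R-\tilde R)\bar w\bigr]-2\Im\bigl[(g(a)-g(\tilde a))\bar w\bigr].
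\]
Both terms on the right are integrable on $I\times X$, the second because of \eqref{CH}. Moreover $\Im(Aw,w)=0$ for almost every $t$. By Fubini's theorem, $y=\|w\|_2^2$ is absolutely continuous and
\[
|y'|\le2|\lambda|y+2\|R-\tilde R\|_2\,y^{1/2}.
\]
Applying Gronwall's lemma to $(y+\delta)^{1/2}$ and letting $\delta\downarrow0$, we obtain \eqref{stab2}. The same argument applied to \eqref{pw1} gives \eqref{stab1}.
\end{proof}

\subsection{Proof of unconditional uniqueness}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $I$ is compact. Let $A=-\Delta$ with domain $H^2(X)$. Fix $\rho\in C_c^\infty(\R^d)$ with $\rho\ge0$ and $\int\rho=1$, and set $\rho_n=n^d\rho(n\,\cdot)$ and $P_nf=\rho_n*f$. On the torus, $f$ is viewed as a periodic function. The $P_n$ are averaging operators, and $P_n\to1$ strongly on $L^2$.

Let $u$ be a weak solution, and put $u_n=P_nu\in L^1(I,H^2)$. We test the equation with $\chi(t)\rho_n(x-\cdot)$, periodized if $X=\T^d$. For every $x$ this gives, as distributions in $t$,
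\[
i\pt_tu_n+\Delta u_n+g(u_n)=R_n,\qquad R_n=g(P_nu)-P_ng(u).
\]
By Lemma \ref{lem:comm}, for almost every $t$,
\[
\|R_n(t)\|_2\le6|\lambda|\bigl(\|u(t)\|_2^2-\|P_nu(t)\|_2^2\bigr)^{1/2}.
\]
The right-hand side tends to zero and is at most $6|\lambda|\|u(t)\|_2$. Hence
\begin{align}\label{Rn}
\|R_n\|_{L^1(I,L^2)}\to0.
\end{align}
Also, $g(u_n)=P_ng(u)+R_n$ is integrable in $t$ for almost every $x$. Thus $u_n$ is an approximate solution with remainder $R_n$, and we replace it by its continuous representative.

For almost every $t_1$ we have $u_n(t_1)=P_nu(t_1)$ for all $n$, so that $u_n(t_1)\to u(t_1)$ in $L^2$. By \eqref{stab2} and \eqref{Rn}, $(u_n)$ is a Cauchy sequence in $C(I,L^2)$. Its limit is a continuous representative of $u$. Letting $n\to\infty$ in \eqref{stab1}, we find that $\|u(t)\|_2$ is constant.

If $v$ is another weak solution, we apply \eqref{stab2} to $P_nu$ and $P_nv$ and let $n\to\infty$. This proves \eqref{Lip}. A weakly continuous solution coincides with its continuous representative at every time, so uniqueness follows.
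\end{proof}

\begin{remark}\label{rem:opt}
If $u\ne0$ is a solution and $k\in\C\setminus\{0\}$, then $v=ke^{i\lambda t\log(|k|^2)}u$ is also a solution. Take $k=1+\delta(1+i\operatorname{sgn}\lambda)$. For $t>0$,
\[
\lim_{\delta\to0}\frac{\|u(t)-v(t)\|_2^2}{\|u(0)-v(0)\|_2^2}=1+2|\lambda|t+2\lambda^2t^2.
\]
Taking $t$ small shows that \eqref{Lip} fails with any rate smaller than $|\lambda|$.
\end{remark}

\section{Further results}

\subsection{General domains and operators}\label{sec:A}
Assume \eqref{A}. By duality, $e^{-tA}$ is also a contraction for the $L^1$ norm. Hence
\[
P_\eps=(1+\eps A)^{-1}=\int_0^\infty e^{-t}e^{-\eps tA}\,dt,\quad\eps>0,
\]
is a self-adjoint averaging operator, and $P_\eps\to1$ strongly on $L^2$ as $\eps\to0$. Since $AP_\eps=\eps^{-1}(1-P_\eps)$, we have $P_\eps Y\subset\mathscr D$.

\begin{proof}[Proof of Theorem \ref{thm:A} \textup{(i)}]
Let $I$ be compact, and let $u$ be a weak solution. By \eqref{gZ}, $g(u)\in L^1(I,Z)$. We take $\phi=P_\eps\psi$ with $\psi\in Y$ as a test function. The identity $(f,P_\eps\psi)=(P_\eps f,\psi)$ extends to $f\in Z$ by density. So, for every $\chi\in C_c^\infty(\operatorname{int}I)$, the element
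\[
\int_I\bigl(-i\chi'P_\eps u-\chi AP_\eps u+\chi P_\eps g(u)\bigr)\,dt
\]
of $Z$ annihilates $Y$, and therefore vanishes almost everywhere. Letting $\chi$ run through a countable $C^1$-dense set, we see that $P_\eps u$ satisfies \eqref{approx} for almost every $x$, with $R=g(P_\eps u)-P_\eps g(u)$. The proof of Theorem \ref{thm:main} now applies with $P_{1/n}$ in place of the mollifiers.
\end{proof}

For existence we use the truncated nonlinearities
\[
g_n(z)=zf_n(|z|),\qquad f_n(r)=\max\{-n,\min\{n,\lambda\log(r^2)\}\},
\]
with $f_n(0)$ defined by continuity. Each $g_n$ is globally Lipschitz on $\C$. We measure regularity by $q_\eps(v)=((1-P_\eps)v,v)$. By the spectral theorem, $q_\eps(v)\to0$ as $\eps\to0$, and
\begin{align}\label{q}
\|v-P_\eps v\|_2^2\le q_\eps(v),\qquad\|v\|_2^2-\|P_\eps v\|_2^2\le2q_\eps(v).
\end{align}

\begin{lemma}\label{lem:reg}
For all $v\in L^2$, $n\ge1$ and $\eps>0$, we have $|\Im(P_\eps g_n(v),v)|\le|\lambda|q_\eps(v)$.
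\end{lemma}

\begin{proof}
By continuity it suffices to treat $v=\sum z_j\one_{E_j}$, with disjoint $E_j$ of finite measure. Put $p_{jk}=(P_\eps\one_{E_j},\one_{E_k})=|p_{jk}|\omega_{jk}$, where $|\omega_{jk}|=1$. Then $p_{kj}=\overline{p_{jk}}$ and $\sum_k|p_{jk}|\le\nu(E_j)$. Therefore
\[
\frac12\sum_{j,k}|p_{jk}||\omega_{jk}z_j-z_k|^2=\sum_{j,k}|p_{jk}||z_j|^2-(P_\eps v,v)\le q_\eps(v).
\]
Since $\Im(p_{jk}z_j\bar z_k)$ is antisymmetric in $j$ and $k$,
\[
\Im(P_\eps g_n(v),v)=\frac12\sum_{j,k}|p_{jk}|\bigl(f_n(|z_j|)-f_n(|z_k|)\bigr)\Im(\omega_{jk}z_j\bar z_k).
\]
Truncation does not increase differences, so the claim follows from \eqref{CH1} with $z=\omega_{jk}z_j$ and $w=z_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} \textup{(ii)} and \textup{(iii)}]
Let first $u_0\in Y$, and fix $I=[-T,T]$. For $\eta>0$, the operator $A_\eta=AP_\eta$ has norm at most $2/\eta$ on $Y$. The Lipschitz ordinary differential equation
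\[
i\pt_tv-A_\eta v+g_n(v)=0,\qquad v(0)=u_0,
\]
has a solution $v\in C^1(\R,Y)$. As in \eqref{pw1}, $|\pt_t|v||\le|A_\eta v|$. Hence $\|v(t)\|_Y\le e^{2|t|/\eta}\|u_0\|_Y$, uniformly in $n$. On bounded subsets of $\C\setminus\{0\}$, the quotient $|g(z)-g_n(z)|^2/|z|$ tends to zero uniformly as $n\to\infty$. We can thus choose $n=n(\eta)$ so that the corresponding solution $v_\eta$ satisfies
\[
\sup_{t\in I}\|g(v_\eta)-g_n(v_\eta)\|_2\le\eta.
\]

The operator $(1-P_\eps)A_\eta$ is self-adjoint, and $(g_n(v),v)$ is real. So
\[
\frac d{dt}q_\eps(v_\eta)=2\Im(P_\eps g_n(v_\eta),v_\eta),
\]
and Lemma \ref{lem:reg} gives
\begin{align}\label{qprop}
q_\eps(v_\eta(t))\le e^{2|\lambda t|}q_\eps(u_0)\quad\text{for all }\eps>0.
\end{align}
The function $P_\eps v_\eta$ is an approximate solution with remainder
\[
R=-AP_\eps(1-P_\eta)v_\eta+P_\eps\bigl(g(v_\eta)-g_n(v_\eta)\bigr)+\bigl(g(P_\eps v_\eta)-P_\eps g(v_\eta)\bigr).
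\]
By \eqref{comm}, \eqref{q} and \eqref{qprop},
\[
\sup_{t\in I}\|R(t)\|_2\le C\bigl(\eps^{-1}q_\eta(u_0)^{1/2}+\eta+q_\eps(u_0)^{1/2}\bigr),
\]
where $C$ depends only on $\lambda$ and $T$. We apply \eqref{stab2} to $P_\eps v_\eta$ and $P_\eps v_{\eta'}$, which agree at $t=0$. Using \eqref{q} and \eqref{qprop} once more, we get
\[
\limsup_{\eta,\eta'\to0}\|v_\eta-v_{\eta'}\|_{C(I,L^2)}\le C'q_\eps(u_0)^{1/2},
\]
with $C'$ independent of $\eps$. Letting $\eps\to0$, we conclude that $v_\eta$ converges to some $u$ in $C(I,L^2)$.

By \eqref{gZ}, $g_{n(\eta)}(v_\eta)\to g(u)$ in $L^1(I,Z)$. Also $A_\eta\phi\to A\phi$ in $L^2$ for $\phi\in\mathscr D$. Hence $u$ is a weak solution on $I$. By (i), the solutions for different $T$ agree. For general $u_0\in L^2$, we approximate by data in $Y$ and pass to the limit using \eqref{Lip} and \eqref{gZ}. This proves (ii).

The bound \eqref{qprop} survives both limits, so $q_\eps(u(t))\le e^{2|\lambda t|}q_\eps(u_0)$. The spectral theorem gives
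\[
\int_0^\infty q_\eps(f)\frac{d\eps}{\eps^{1+s}}=\frac\pi{\sin\pi s}\|A^{s/2}f\|_2^2\quad(0<s<1),\qquad\sup_{\eps>0}\frac{q_\eps(f)}\eps=\|A^{1/2}f\|_2^2,
\]
and the estimate in (iii) follows. By uniqueness it holds from any initial time, so $\|A^{s/2}u(t)\|_2$ is continuous in $t$. Since $u$ is also weakly continuous in the Hilbert space $D(A^{s/2})$, it is strongly continuous there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $A=-\Delta$ on $\R^d$ or $\T^d$, we have $C_c^\infty\subset\mathscr D$ and $D(A^{s/2})=H^s$. So Theorem \ref{thm:A} provides a weak solution in the sense of Definition \ref{def:weak} with the stated regularity. It is unique by Theorem \ref{thm:main}.
\end{proof}

\subsection{Weighted estimates for the Duhamel term}\label{sec:weight}
From now on $X=\R^d$. We put
\[
\omega_\beta=\langle x\rangle^{-\beta},\qquad d_*=\max\{d,2\},\qquad\kappa(r)=d\Bigl(\frac12-\frac1r\Bigr),
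\]
and for $\Lambda>0$,
\[
\Phi_\Lambda F(t)=\int_{-\infty}^te^{-\Lambda(t-\tau)}U(t-\tau)F(\tau)\,d\tau.
\]

\begin{lemma}\label{lem:weight}
Let $\beta>0$ and $2<r<\infty$ satisfy
\begin{align}\label{adm}
2\beta+d_*\Bigl(\frac12-\frac1r\Bigr)<1.
\end{align}
Then, for $r_1,r_2\in\{2,r\}$ and $F\in C_c^\infty(\R^{1+d})$, uniformly in $\Lambda>0$,
\begin{align}\label{W}
\|\omega_\beta\Phi_\Lambda F\|_{L^2(\R,L^{r_1})}\lesssim\Lambda^{-1+\frac{\kappa(r_1)+\kappa(r_2)}2}\|\omega_\beta F\|_{L^2(\R,L^{r_2'})}.
\end{align}
\end{lemma}

\begin{proof}
The operator $\Phi_\Lambda$ is the space-time Fourier multiplier with symbol $k_\sigma(|\xi|^2)$, where $\sigma$ is dual to $t$ and $k_\sigma(y)=(\Lambda+i(\sigma+y))^{-1}$.

\emph{Step 1: $r_1=r_2=2$ and $0<\beta<1/2$.} Let $S_y$ be the multiplier on $\R^d$ with symbol $\one_{\{|\xi|^2<y\}}$. These operators are bounded on $L^2(\langle x\rangle^{\pm2\beta}dx)$, uniformly in $y>0$. This fact goes back to Hirschman \cite{H61}, and we recall the reason. The weight $\langle x\rangle^{2\beta}$ is comparable to $\sum_j\langle x_j\rangle^{2\beta}$. After a Fourier transform in the variables other than $x_j$, the operator $S_y$ acts in $x_j$ as the multiplier of an interval. This is a combination of two modulated Hilbert transforms. The Hilbert transform is bounded on $L^2(\R,\langle x_j\rangle^{2\beta}dx_j)$, because the weight is in $A_2$ \cite{HMW73}. The negative exponent follows by duality. Now
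\[
k_\sigma(-\Delta)=-\int_0^\infty k_\sigma'(y)S_y\,dy,\qquad\int_0^\infty|k_\sigma'(y)|\,dy\le\frac\pi\Lambda,
\]
and Plancherel's theorem in $t$ gives \eqref{W}.

\emph{Step 2: $\beta=0$, $2<r<\infty$ and $\kappa(r)<1$.} The case $r_1=r_2=2$ follows from $|k_\sigma|\le1/\Lambda$. The dispersive estimate $\|U(t)\|_{L^{r'}\to L^r}\lesssim|t|^{-\kappa(r)}$ and Young's inequality in $t$ give the case $r_1=r_2=r$. Since $\Re k_\sigma=\Lambda|k_\sigma|^2$,
\[
\Lambda\|\Phi_\Lambda F\|_{L^2_{t,x}}^2=\Lambda\|\Phi_\Lambda^*F\|_{L^2_{t,x}}^2=\Re(\Phi_\Lambda F,F)_{L^2_{t,x}}\lesssim\Lambda^{-1+\kappa(r)}\|F\|_{L^2(\R,L^{r'})}^2.
\]
This and duality give the two mixed cases.

\emph{Step 3.} By \eqref{adm}, there is $\theta\in(0,1)$ with $2\beta<\theta$ and $d_*(\frac12-\frac1r)<1-\theta$. Define $r_0$ by $\frac12-\frac1r=(1-\theta)(\frac12-\frac1{r_0})$. Then $2<r_0<\infty$ and $\kappa(r_0)<1$. We interpolate, with parameter $\theta$, between Step 2 for $r_0$ and Step 1 for $\beta/\theta$. Under complex interpolation of the spaces with norm $\|\omega_\beta F\|_{L^2(\R,L^q)}$, $1<q<\infty$, both $\beta$ and $1/q$ vary affinely \cite[Theorems 5.1.2 and 5.5.3]{BL76}. As $\kappa(q)$ is affine in $1/q$, we obtain \eqref{W}.
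\end{proof}

\subsection{Infinite charge and power nonlinearities}\label{sec:beyond}

\begin{proof}[Proof of Theorem \ref{thm:beyond}]
Let $u,v$ be the two solutions, and put $w=u-v$ and $M=\max\{|u|,|v|\}$.

\emph{Step 1: choice of exponents.} We claim that there are $\beta>b\ge0$, $r\in(2,\infty)$ and $\gamma>0$ such that \eqref{adm} holds and
\begin{align}\label{hyp}
\omega_bM\one_{\{M\le1\}}\in L^\infty_tL^2_x,\qquad\omega_\beta M^{1+\gamma}\one_{\{M>1\}}\in L^\infty_tL^{r'}_x.
\end{align}
In case (iii) we require in addition that
\begin{align}\label{hyp2}
\gamma=\alpha,\qquad M^\alpha\one_{\{M>1\}}\in L^\infty_tL^m_x,\quad\text{where }\frac1m=1-\frac2r.
\end{align}

In case (i), fix $\beta\in(b,\frac12)$ and put $r'=2/(1+\gamma)$, with $\gamma$ so small that $b(1+\gamma)\le\beta$ and \eqref{adm} holds.

Case (ii) with $p\ge2$ is contained in case (i), by H\"older's inequality with $d(\frac12-\frac1p)<b<\frac12$. If $p<2$, then $d_*(\frac1p-\frac12)<1$. We take $b=0$, $r'<p$ close to $p$, $1+\gamma=p/r'$, and $\beta$ small.

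In case (iii), $H^s\subset L^2\cap L^q$, where $q=2d/(d-2s)$ if $s<d/2$, and $q<\infty$ is taken large otherwise. The hypothesis on $\alpha$ gives
\[
\frac{\alpha+1}q<\frac12+\frac1{d_*},\qquad\frac\alpha q<\frac2{d_*}.
\]
Choose $r$ with $\frac12-\frac1r$ slightly smaller than $1/d_*$. Then $(\alpha+1)r'\le q$ and $\alpha m\le q$, and the claim holds with $b=0$ and $\beta$ small.

\emph{Step 2: the nonlinear terms.} Put
\[
G=g(u)-g(v),\qquad K=\mu(|u|^\alpha u-|v|^\alpha v).
\]
For $0<|z_1|\le|z_2|$, we have
\[
z_2\log|z_2|-z_1\log|z_1|=(z_2-z_1)\log|z_2|+z_1\log(|z_2|/|z_1|),
\]
and the last term has modulus at most $|z_2-z_1|$. Hence, on $\{M>0\}$,
\begin{align}\label{GK}
|G|\lesssim(1+|\log M|)|w|,\qquad|K|\lesssim|\mu|M^\alpha|w|,\qquad|w|\le2M.
\end{align}
Fix $\delta>0$ with $2\delta<\min\{1,\gamma\}$ and $d\delta<\beta-b$. For every $N\ge0$, \eqref{GK} gives
\[
|G|\lesssim
\begin{cases}
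e^{-\delta N}M^{1-2\delta}&\text{if }M<e^{-N},\\
(1+N)|w|&\text{if }e^{-N}\le M\le e^N,\\
e^{-\delta N}M^{1+\gamma}&\text{if }M>e^N.
\end{cases}
\]
By H\"older's inequality and \eqref{hyp},
\[
\|\omega_\beta M^{1-2\delta}\one_{\{M\le1\}}\|_2\le\|\omega_bM\one_{\{M\le1\}}\|_2^{1-2\delta}\|\omega_{\beta-b}\|_{1/\delta}\lesssim1.
\]
We write $G+K=F_1+F_2$, where $F_1=G\one_{\{M\le e^N\}}+K\one_{\{M\le1\}}$. For $\Lambda\ge1$, set
\[
\|f\|_{\Lambda,q}=\|e^{-\Lambda t}\omega_\beta f\|_{L^2((0,T),L^q)}.
\]
The bounds above, together with \eqref{hyp} and \eqref{hyp2}, yield
\begin{align}\label{F}
\|F_1\|_{\Lambda,2}\lesssim(1+N)\|w\|_{\Lambda,2}+e^{-\delta N},\qquad\|F_2\|_{\Lambda,r'}\lesssim\|w\|_{\Lambda,r}+e^{-\delta N},
\end{align}
with constants independent of $N$ and $\Lambda$. Using $|w|\le2M$ and \eqref{hyp} instead, we see that $\omega_\beta F_1\in L^\infty_tL^2_x$ and $\omega_\beta F_2\in L^\infty_tL^{r'}_x$ for each $N$.

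\emph{Step 3: conclusion.} The same bounds hold for the nonlinear terms of $u$ and $v$ separately. So both equations extend to test functions that are Schwartz in $x$, and $u,v$ are continuous in time with values in $\mathcal S'$. Since $w(0)=0$, testing with $U(\tau-t)\psi$ for $\psi\in\mathcal S$ gives
\[
w(t)=i\int_0^tU(t-\tau)(F_1+F_2)(\tau)\,d\tau\quad\text{in }\mathcal S'.
\]
In other words, $e^{-\Lambda t}w=i\Phi_\Lambda[e^{-\Lambda t}(F_1+F_2)]$ on $(0,T)$, where the $F_j$ are extended by zero. Lemma \ref{lem:weight} applies to these functions by density, because convergence in the weighted norms implies convergence of the Duhamel integrals in $\mathcal S'$. With $\kappa=\kappa(r)<1$, it gives
\[
Q:=\Lambda\|w\|_{\Lambda,2}+\Lambda^{1-\kappa/2}\|w\|_{\Lambda,r}\lesssim\|F_1\|_{\Lambda,2}+\Lambda^{\kappa/2}\|F_2\|_{\Lambda,r'}<\infty.
\]
Inserting \eqref{F}, we obtain
\[
Q\le C\Bigl(\frac{1+N}\Lambda+\Lambda^{\kappa-1}\Bigr)Q+C\Lambda^{\kappa/2}e^{-\delta N}.
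\]
Take $N=\Lambda/(4C)$. For large $\Lambda$ the first term on the right is at most $Q/2$. Hence $Q\le2C\Lambda^{\kappa/2}e^{-c\Lambda}$, where $c=\delta/(4C)$. For $0<\tau<\min\{c,T\}$,
\[
\|\omega_\beta w\|_{L^2((0,\tau),L^2)}\le e^{\Lambda\tau}\Lambda^{-1}Q\to0\quad\text{as }\Lambda\to\infty.
\]
Thus $w=0$ on $[0,\min\{c,T\}]$. The constant $c$ depends only on $\lambda$, $\mu$, $T$, the exponents, and the norms in \eqref{hyp} and \eqref{hyp2} over $(0,T)$. Finitely many repetitions therefore give $u=v$ on $[0,T]$.
\end{proof}

\end{document}
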